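\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{The exact minimum degree for long monochromatic cycles\\ in $2$-edge-colored graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge 6$, every $2$-edge-coloring of $K_n$ has a monochromatic cycle of length at least $\lceil 2n/3\rceil$. For each such $n$, we prove that the least minimum degree forcing the same conclusion in an $n$-vertex graph is
$\max\{\lceil (3n-1)/4\rceil,\lceil 2n/3\rceil+1\}$.
Balogh, Kostochka, Lavrov and Liu obtained this for sufficiently large $n$ with the Regularity Lemma; our proof is elementary.

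It follows that the conjecture of Benevides, \L uczak, Scott, Skokan and White on graphs with minimum degree at least $3n/4$ is true for all $n\ge6$ other than $n=8$, where it is false. It also follows that Schelp's conjecture on monochromatic paths holds for every order, as Gy\'arf\'as and S\'ark\"ozy suggested.

\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C35, 05C38, 05C55.}\\
{\small{\em Key words and phrases}: Ramsey theory, minimum degree, circumference, closure.}
\end{abstract}

\section{Introduction}

The edges of our graphs are colored red and blue. A graph $G$ {\em arrows} $H$ if no such coloring of $G$ avoids a monochromatic copy of $H$. As usual, $P_m$ is the $m$-vertex path.

Gerencs\'er and Gy\'arf\'as~\cite{GG} showed that $K_{3m-1}$ arrows $P_{2m}$. The analogue for cycles is due to Faudree, Lesniak and Schiermeyer~\cite{FLS}: for $n\ge6$, every $2$-edge-colored $K_n$ has a monochromatic cycle of length at least $\lceil 2n/3\rceil$. Li, Nikiforov and Schelp~\cite{LNS} and Schelp~\cite{S} proposed replacing the complete graph in results of this kind by a graph of large minimum degree.

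\begin{conjecture}[\cite{S}]\label{schelp}
For large $m$, every graph $G$ of order $3m-1$ with $\delta(G)>3|V(G)|/4$ arrows $P_{2m}$.
\end{conjecture}

Asymptotic forms were established by Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and by Benevides, \L uczak, Scott, Skokan and White~\cite{BLSSW}. The first of these papers suggests that $m$ need not be large. The second poses a conjecture on cycles with no restriction on the order.

\begin{conjecture}[\cite{BLSSW}]\label{blssw}
Every $2$-edge-colored $n$-vertex graph $G$ with $\delta(G)\ge 3n/4$ has a monochromatic cycle of length at least $\lceil 2n/3\rceil$.
\end{conjecture}

White~\cite{W} found the asymptotic answer for smaller minimum degrees. The closest earlier result to ours is the following theorem of Balogh, Kostochka, Lavrov and Liu. It gives Conjecture~\ref{schelp}, and Conjecture~\ref{blssw} for large $n$.

\begin{theorem}[\cite{BKLL}]\label{bkll}
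If $n$ is sufficiently large, then in every $2$-edge-colored $n$-vertex graph $G$ with $\delta(G)\ge(3n-1)/4$, some color contains either cycles of all lengths from $3$ to $\lceil 2n/3\rceil$, or cycles of all even lengths from $4$ to $2\lfloor n/3\rfloor+2$.
\end{theorem}

Its proof rests on the Regularity Lemma, so it applies only to extremely large graphs. At the other end of the range, it is observed in~\cite{BKLL} that Conjecture~\ref{blssw} fails for $n=4$ and $n=5$.

\section{Results}

We determine the minimum degree threshold for every $n\ge 6$.

\begin{theorem}\label{main}
Let $n\ge6$, and let $G$ be an $n$-vertex graph with
\[
\delta(G)\ge\max\left\{\frac{3n-1}{4},\ \left\lceil\frac{2n}{3}\right\rceil+1\right\}.
\]
Then every $2$-edge-coloring of $G$ has a monochromatic cycle of length at least $\lceil 2n/3\rceil$.
\end{theorem}

Throughout the paper, $t=\lfloor n/3\rfloor$, $r=n-3t$, and
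\[
\ell=\lceil 2n/3\rceil=n-t=2t+r.
\]
Three examples show that both the length and the degree in Theorem~\ref{main} are optimal for each $n\ge6$. The first two appear in~\cite{BKLL}. The third extends the colorings of $K_4$ and $K_5$ given there.

\medskip\noindent\textbf{Example 1:}
Split $V(K_n)$ into sets of sizes $\ell$ and $t$. Use red between the sets and blue inside them. No monochromatic cycle has more than $\ell$ vertices.

\medskip\noindent\textbf{Example 2:}
Take two vertices $x,y$, and divide $n-2$ further vertices as evenly as possible into sets $U_{11},U_{12},U_{21},U_{22}$. Join two of the latter vertices in red if their first indices agree, and in blue if only their second indices agree. Join $x$ to all other vertices in red, and $y$ to all the $U_{ij}$ in blue. The minimum degree is $\lceil(3n-1)/4\rceil-1$. A monochromatic cycle has at most $(n+3)/2$ vertices, which is less than $\ell$ for $n\ge10$. For $6\le n\le9$, the maximum in Theorem~\ref{main} is $\ell+1$, so the next example suffices.

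\medskip\noindent\textbf{Example 3:}
Let $n\ge4$, $|U_1|=|U_2|=t+1$ and $|U_0|=n-2t-2$. Make $U_0\cup U_1$ a red clique, and join all remaining pairs in $U_0\cup U_2$ in blue. Between $U_1$ and $U_2$ put two disjoint perfect matchings, one of each color. The minimum degree is $\ell$. Red cycles avoid $U_2$ and blue cycles avoid $U_1$, so all of them have fewer than $\ell$ vertices. For $n=8$ this graph is $6$-regular, and it refutes Conjecture~\ref{blssw}.

\medskip
We have $(3n-1)/4>\ell$ for $n\ge12$. After checking the smaller orders, Theorem~\ref{main} and Example~3 give the following.

\begin{theorem}\label{cycles}
Let $n\ge4$. Conjecture~\ref{blssw} holds for $n$ if and only if $n\notin\{4,5,8\}$. With the weaker hypothesis $\delta(G)\ge(3n-1)/4$, it holds if and only if $n\notin\{4,5,7,8,11\}$.
\end{theorem}

We also confirm the suggestion of Gy\'arf\'as and S\'ark\"ozy.

\begin{theorem}\label{paths}
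For every $m\ge2$, every graph $G$ of order $3m-1$ with $\delta(G)>3|V(G)|/4$ arrows $P_{2m}$.
\end{theorem}

\begin{proof}
If $m=2$, then $G=K_5$, and~\cite{GG} applies. If $m\ge3$, then $\delta(G)>(9m-3)/4\ge2m$. Hence Theorem~\ref{main} provides a monochromatic cycle with at least $2m$ vertices.
\end{proof}

Our results concern the longest monochromatic cycle. We do not extend to small $n$ the additional information on shorter cycles in Theorem~\ref{bkll}.

To prove Theorem~\ref{main}, we take a counterexample in which both colors are closed in the sense of Bondy and Chv\'atal~\cite{BC}. In Section~\ref{sec-small} we find in each color a cycle whose deletion leaves components of order at most two. This step adapts Veldman's method~\cite{V} for $D_\lambda$-cycles. In Section~\ref{sec-clique} we rule out a large clique of one color whose vertices have small degree in the other color. There we count disjoint neighborhoods outside a maximal cycle, in the manner of Jackson~\cite{J}. Section~\ref{sec-main} deduces the theorem from these two facts.

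\section{Tools}

We often identify a path, cycle or component with its vertex set. On an oriented path or cycle, $v^+$ and $v^-$ are the successor and predecessor of $v$, and $X^{\pm}=\{v^{\pm}:v\in X\}$. We write $x\cdots y$ for a subpath with ends $x$ and $y$.

\subsection{Classical results on cycles}

\begin{theorem}[Bondy and Chv\'atal~\cite{BC}]\label{closure}
Let $u,v$ be nonadjacent vertices of a graph $H$ with $d(u)+d(v)\ge|V(H)|$. If $H+uv$ is Hamiltonian, then so is $H$.
\end{theorem}

In particular, in a non-Hamiltonian graph of order at least $3$, the ends of a Hamiltonian path have degree sum less than the order.

\begin{theorem}[P\'osa~\cite{P}]\label{posa}
If $H$ is a non-Hamiltonian graph of order at least $3$, then for some $m$ with $1\le m<|V(H)|/2$ it has $m$ vertices of degree at most $m$. In particular, $\delta(H)<|V(H)|/2$.
\end{theorem}

\begin{theorem}[Bauer, Morgana, Schmeichel and Veldman~\cite{BMSV}]\label{bmsv}
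A $2$-connected graph $H$ of order $m$ with $\delta(H)\ge(m+2)/3$ has a cycle of length at least $\min\{m,\ m+\delta(H)-\alpha(H)\}$, where $\alpha(H)$ is the independence number.
\end{theorem}

\subsection{Two lemmas on rerouting paths}

\begin{defn}
A set $U\subseteq V(H)$ is {\em linked} in $H$ if every two vertices of $U$ are the ends of a Hamiltonian path of $H$.
\end{defn}

\begin{lemma}\label{rotate}
Let $P$ be a Hamiltonian path of $H$, oriented from $u$ to $v$.
\begin{enumerate}
\item[(a)] If every vertex of $W\subseteq P-v$ is adjacent to $v$, and is adjacent or equal to $u$, then $\{u\}\cup W^+$ is linked.
\item[(b)] If $X$ is a set of inner vertices of $P$, no two consecutive, and $x^-v,x^+u\in E(H)$ for all $x\in X$, then $\{u,v\}\cup X$ is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), with $w_1$ before $w_2$, use the paths
\[
u\cdots w\,v\cdots w^+\qquad\text{and}\qquad w_1^+\cdots w_2\,u\cdots w_1\,v\cdots w_2^+.
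\]
For (b), with $x_1$ before $x_2$, use $P$ and the paths
\[
u\cdots x^-\,v\cdots x,\qquad x\cdots u\,x^+\cdots v,\qquad x_1\cdots u\,x_1^+\cdots x_2^-\,v\cdots x_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{bip}
Let $H$ be bipartite with parts $X,Y$, where $2\le|X|\le|Y|$. If each vertex has at most $D$ non-neighbors in the other part and $|X|+|Y|\ge4D+2$, then some cycle of $H$ contains $X$.
\end{lemma}

\begin{proof}
Take an edge-maximal counterexample. It is not complete bipartite. Add a missing edge, and delete its end in $Y$ from the resulting cycle. This leaves a path $P$ of $H$ that contains $X$ and has both ends in $X$, and one of its ends has a neighbor outside $P$.

The ends have no common neighbor outside $P$. Name them $u,v$ so that $u$ has no more neighbors outside $P$ than $v$, and orient $P$ from $u$ to $v$. Then $v$ has a neighbor $y\notin P$, and $u$ has at least
\[
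|Y|-D-\tfrac12(|Y|-|X|+1)>D
\]
neighbors on $P$. For one of these, say $w$, the vertex $w^-$ is adjacent to $y$. The cycle $u\cdots w^-\,y\,v\cdots w\,u$ contains $X$, a contradiction.
\end{proof}

\section{Main part of the proof of Theorem~\ref{main}}\label{sec-main}

Let $\delta=\max\{\lceil(3n-1)/4\rceil,\ell+1\}$, $D=n-1-\delta$ and $\sigma=n-1-2D$. Then $D\ge0$ and
\begin{equation}\label{basic}
n\ge4D+3,\qquad t\ge D+2.
\end{equation}
We use these inequalities throughout. Call a path or cycle {\em long} if it has at least $\ell$ vertices.

Suppose that the theorem fails. Among all $2$-edge-colored graphs on an $n$-set $V$ with minimum degree at least $\delta$ and no long monochromatic cycle, choose one maximizing
\[
\sum_{v\in V}\bigl(d_R(v)^2+d_B(v)^2\bigr),
\]
where $R$ and $B$ are the red and blue graphs. Each vertex is nonadjacent to at most $D$ others. Let $d_R(v,X)$ count the red neighbors of $v$ in $X$, and let $N(X)$ be the set of vertices outside $X$ with a red neighbor in $X$. All lemmas below also hold with the colors exchanged.

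\begin{lemma}\label{recolor}
Let $u,v$ be distinct vertices not joined in blue.
\begin{enumerate}
\item[(a)] If $d_R(u)+d_R(v)\le\delta$, then there is a long blue path from $u$ to $v$.
\item[(b)] $d_R(u)+d_R(v)\ge\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $d_B(u)+d_B(v)\ge d_R(u)+d_R(v)$. So making $uv$ blue increases the sum of squares, whether $uv$ was red or absent. It must therefore create a long blue cycle.

If (b) fails, then (a) applies, and $d_B(u)+d_B(v)\ge2\delta-\sigma+1=n$. But the ends of a long blue path $P$ have no common blue neighbor outside $P$, and their blue degrees inside $P$ sum to less than $|P|$ by Theorem~\ref{closure}. This is a contradiction.
\end{proof}

The next lemma is proved in Section~\ref{sec-small}.

\begin{lemma}\label{small}
There is a red cycle $C$ such that, with $O=V\setminus C$:
\begin{enumerate}
\item[(i)] no red cycle has a vertex set properly containing that of $C$;
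\item[(ii)] every component $Q$ of $R[O]$ has $|Q|\le2$ and $|Q|+|N(Q)|-1\le(\ell-1)/2$;
\item[(iii)] if $O$ spans a red edge, then $|O|\ge t+2$.
\end{enumerate}
\end{lemma}

Fix such a cycle, and a component $Q$ of $R[O]$ maximizing $|Q|+|N(Q)|$. Put
\[
c=|C|,\qquad \omega=|O|,\qquad \omega_0=\omega-|Q|+1,\qquad s=|Q|+|N(Q)|-1.
\]
Every vertex of $O$ has red degree at most $s$. Since $C$ is not long, (iii) gives $\omega\ge\omega_0\ge t+1$. In Section~\ref{sec-clique} we prove the following.

\begin{lemma}\label{clique}
There is no red clique on $t+1$ vertices all of which have blue degree at most $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Use primes for the corresponding blue objects, and assume that $s\ge s'$. By Lemma~\ref{clique}, $O'$ is not a red clique. Hence Lemma~\ref{recolor}(b) gives $s\ge s'\ge\sigma/2$.

Orient $C$, and let $X=N(Q)^+$. By (i), no two vertices of $N(Q)$ are consecutive on $C$, so $X$ has no red neighbor in $Q$. Any two vertices $w_1,w_2\in X$ are the ends of a red path that contains $C$ and makes one detour through $Q$. By (i), they are not joined in red and have no common red neighbor in $O$. Contracting $Q$ in $R[C\cup Q]$ and applying Theorem~\ref{closure}, we also get
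\[
d_R(w_1,C)+d_R(w_2,C)\le c.
\]
Let $\pi$ be the number of red edges between $X$ and $O$. Then $\pi\le\omega-|Q|$.

Define $X'$ in the same way for blue. Let $Z=(X\cup O)\cap(X'\cup O')$, $z=|Z|$ and $g=t-D\ge2$. Since $|X\cup O|=s+\omega_0$,
\begin{equation}\label{zsize}
z\ge s+s'+\omega_0+\omega_0'-n\ge\sigma+2t+2-n=2g+1.
\end{equation}

If $|Z\cap X|\ge2$, treat separately the two vertices of $Z\cap X$ with the most red neighbors on $C$. This gives
\begin{equation}\label{sum1}
\sum_{v\in Z}d_R(v)\le c+\pi+(|Z\cap X|-2)\lfloor c/2\rfloor+|Z\cap O|\,s.
\end{equation}
Every vertex of $X$ has red degree at most $c-|X|+\omega-|Q|=n-1-s$, and $s\le n-1-s$. So if $|Z\cap X|\le1$, then
\begin{equation}\label{sum2}
\sum_{v\in Z}d_R(v)\le n-1+(z-2)s.
\end{equation}
Put $\tau=\lfloor(\ell-1)/2\rfloor$. As $s,\lfloor c/2\rfloor\le\tau$, in both cases
\[
\phi:=n-1+(z-2)\tau-\sum_{v\in Z}d_R(v)\ge0.
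\]
Define $\phi'\ge0$ likewise for blue. Summing the minimum degree condition over $Z$ yields
\begin{equation}\label{count}
(z-2)(\delta-2\tau)+\phi+\phi'\le2D.
\end{equation}

By~\eqref{basic}, $D\le3g+r-3$. If $r\ne1$, then $\delta-2\tau=g+1$, so
\[
(2g-1)(g+1)\le2D\le6g+2r-6.
\]
This forces $g=2$, $D=5$ and $n=23$. If $r=1$, then $\delta-2\tau=g$, so $(2g-1)g\le2D\le6g-4$. This forces $g=2$ and $(n,D)\in\{(16,3),(19,4)\}$. For $n=16$ we have $\sigma=9$ and $s,s'\ge5$, so $z\ge6$ by~\eqref{zsize}, contrary to~\eqref{count}.

Two cases remain. In them,~\eqref{zsize} and~\eqref{count} give
\[
\begin{array}{lllll}
n=19:&\sigma=10,&\tau=6,&s+s'-5\le z\le6,&\phi+\phi'\le12-2z\le2;\\
n=23:&\sigma=12,&\tau=7,&z=5,\ s=s'=6,\ \omega_0=\omega_0'=8,&\phi+\phi'\le1.
\end{array}
\]
In both cases $s'=\tau-1=\sigma/2$. The next claim holds for either color.

\begin{claim}\label{gain}
If $s=\tau-1$ and $O$ is not a blue clique, then $\phi\ge1+|Z\cap O|$.
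\end{claim}

\begin{proof}
If~\eqref{sum2} applies or $c<2\tau$, then $\phi\ge z-2\ge3$, which is impossible. So $c\ge2\tau$, and~\eqref{sum1} gives $\phi\ge(\omega-1-\pi)+|Z\cap O|$. It remains to exclude $\pi=\omega-1$.

In that case $Q$ is a single vertex $q$. For both values of $n$ we then have $c=\ell-1$, so $O$ spans no red edge. Each $y\in O-q$ has a red neighbor $a^+$ with $a\in N(Q)$. It has no other red neighbor in $X$, and by (i) it is not joined in red to $a^{++}$. Nor is it joined in red to $b^{++}$ for $b\in N(Q)-a$, since the cycle $q\,b\cdots a^+\,y\,b^{++}\cdots a\,q$ would have $c+1$ vertices. The sets $X$ and $X^+$ are disjoint, so $d_R(y)\le c-2s+1<s$. By Lemma~\ref{recolor}(b), $O$ is a blue clique, a contradiction.
\end{proof}

The blue version of the claim gives $\phi'\ge1+|Z\cap O'|$. Hence $z=5$ and $s=s'$. The blue version of Lemma~\ref{clique} now shows that $O$ is not a blue clique, so $\phi\ge1+|Z\cap O|$. Therefore $n=19$ and $Z\subseteq X\cap X'$. As $|X|,|X'|\le5$, we get $X=X'$ and $|N(Q)|=5$.

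The same reasoning applies when only the orientation of $C$ is reversed, so $N(Q)^+=X'=N(Q)^-$. But a set of five vertices on a cycle of length $12$ cannot be invariant under a shift by two. This contradiction proves the theorem.
\end{proof}

\section{Proof of Lemma~\ref{small}}\label{sec-small}

We first show that a set spanning a red edge cannot be small and also have few red neighbors.

\begin{lemma}\label{piece}
Let $Q\subseteq V$ span a red edge, and put $k=|N(Q)|$ and $\nu=|Q|+k$. Then $3\nu+k\ge n+3$. If $k=1$, then even $3\nu\ge n+3$.
\end{lemma}

\begin{proof}
We may assume that $3\nu\le n+2$. Let $S=N(Q)$ and $Y=V\setminus(Q\cup S)$. The ends of a red edge in $Q$ have red degree sum at most $2(\nu-1)<\delta$. By Lemma~\ref{recolor}(a), there is a long blue path $P$ with both ends in $Q$.

For the rest of this proof, adjacency means blue adjacency. Each vertex of $Q$ has at most $D$ non-neighbors in $Y$. Let $o(x)$ be the number of neighbors of $x$ in $Y\setminus P$. Keeping its vertex set fixed, choose $P$ with ends $u,v\in Q$ so that $\theta=o(u)+o(v)$ is minimum. Assume that $o(u)\le o(v)$, and orient $P$ from $u$ to $v$. Since there is no long cycle, the vertices of a set linked in $B[P]$ have disjoint neighborhoods outside $P$.

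Call a vertex {\em free} if it is adjacent to neither $u$ nor $v$. Let $\zeta$ and $\mu$ count the free vertices in $Y\setminus P$ and $Y\cap P$, respectively. The set $W$ of common neighbors of $u$ and $v$ in $Y$ lies on $P$, and
\[
|W|\ge n-\nu-2D+\zeta+\mu.
\]
On $P$, a neighbor of $v$ is never immediately followed by a neighbor of $u$. Hence each of the $|W|-1$ intervals between consecutive vertices of $W$ contains a free vertex. If $x$ is the only free vertex in such an interval, then $x^-v$ and $x^+u$ are edges. Let $X$ be the set of these vertices $x$.

Let $\xi=|(Q\cup S)\setminus P|$. At most $\nu-2-\xi+\mu$ inner vertices of $P$ are free, so
\begin{equation}\label{free}
|X|\ge2(|W|-1)-(\nu-2-\xi+\mu)\ge n+3-3\nu+2\zeta+\xi.
\end{equation}
In particular, $X\ne\emptyset$. For $x\in X$ there is a cycle on $P-x$, so $|P|=\ell$. If $\theta=0$, then the degrees of $u$ and $v$ in $B[P]$ sum to at least $2(n-\nu-D)\ge(5n+1)/6\ge\ell$, contrary to Theorem~\ref{closure}. Thus $o(v)\ge1$.

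By Lemma~\ref{rotate}(b), $\{u,v\}\cup X$ is linked. The minimality of $\theta$ gives $o(x)\ge o(v)\ge1$ for each $x\in X\cap Q$, so $|X\cap Q|\le\zeta$. Since $|X|-\mu-k\le|X\cap Q|$, and the middle expression in~\eqref{free} exceeds the last one by at least $\mu$, we obtain
\begin{equation}\label{piececount}
3\nu+k\ge n+3+\zeta+\xi.
\end{equation}
This proves the first assertion.

If the second fails, then $k=1$, $n=3t+1$, $\nu=t+1$ and $\zeta=\xi=0$. Thus $\theta=|Y\setminus P|=t$ and $o(u)\le t/2$. No three vertices of $Q$ form a linked set, because together they would have at least $3\theta/2>t$ neighbors in $Y\setminus P$. By Lemma~\ref{rotate}(a), $|W^+\cap Q|\le1$. Hence at least $|W|-2\ge2t-2D-2$ vertices of $W^+$ lie in $Y\cap P$, and none of them is adjacent to $u$. Also, $u$ has at least $t/2$ non-neighbors in $Y\setminus P$. So $2t-2D-2+t/2\le D$, that is, $5t\le6D+4$. But $3t\ge4D+2$ and $2t\ge2D+4$ by~\eqref{basic}, a contradiction.
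\end{proof}

Among all red cycles and all single vertices, choose $C$ so that the nonincreasing sequence of component orders of $R-C$ is lexicographically least. Then (i) holds. Let $O=V\setminus C$, let $Q$ be any largest component of $R[O]$, and put $\lambda=|Q|$ and $k=|N(Q)|$.

\begin{claim}\label{two}
If $\lambda\ge2$, then $k\ge2$.
\end{claim}

\begin{proof}
Suppose that $k\le1$, and let $Y=V\setminus(Q\cup N(Q))$. Lemma~\ref{piece} gives $\lambda\ge n/3$. If also $|Y|\ge n/3$, then Lemma~\ref{bip} yields a long blue cycle between $Q$ and $Y$. So $|Y|\le(n-1)/3$ and $\lambda\ge2(n-1)/3>|Y|+1$.

If the vertex of $N(Q)$ has two red neighbors in $Q$, replace $C$ by a red cycle through this vertex inside $Q\cup N(Q)$. If it has only one, replace $C$ by that neighbor. If $k=0$, replace $C$ by any vertex of $Q$. In each case all components now have order less than $\lambda$, a contradiction.
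\end{proof}

If $C$ were a single vertex, then $\lambda=1$, and $B[O]$ would be Hamiltonian by Theorem~\ref{posa}. So $C$ is a cycle. When $\lambda\ge2$, list $N(Q)$ as $a_1,\dots,a_k$ in cyclic order. The $i$th {\em gap} is the part of $C$ strictly between $a_i$ and $a_{i+1}$.

\begin{claim}\label{remote}
If $\lambda\ge2$, then there are $k+1$ disjoint sets of size $\lambda$ with no red edges between them.
\end{claim}

\begin{proof}
For $I\subseteq C$, let $I^*$ be the union of $I$ and all components of $R[O]$ with a red neighbor in $I$. Every gap $I$ has $|I^*|\ge\lambda$, since otherwise replacing it by a path through $Q$ would improve $C$. Let $I_i$ be the shortest initial part of the $i$th gap with $|I_i^*|\ge\lambda$. Then $I_i^*$ is disjoint from $Q$ and sends no red edge to $Q$.

Suppose that $I_i^*$ and $I_j^*$, with $i\ne j$, meet or are joined by a red edge. Then a red path with interior in $O\setminus Q$ joins some $x\in I_i$ to some $y\in I_j$. Let $J_i\subset I_i$ and $J_j\subset I_j$ be the parts strictly before $x$ and $y$, and choose the path with $|J_i|+|J_j|$ minimum. Then $J_i^*$ and $J_j^*$ are disjoint, have no red edge between them, and each has fewer than $\lambda$ vertices. The chosen path and an $(a_i,a_j)$-path through $Q$ extend $C-J_i-J_j$ to a cycle. This cycle leaves fewer components of order $\lambda$ and no larger ones, a contradiction.

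Hence we may take $\lambda$-subsets of $Q,I_1^*,\dots,I_k^*$.
\end{proof}

Let $H$ be the $(k+1)$-partite graph formed by the blue edges between these sets. It has $(k+1)\lambda$ vertices, and $\delta(H)\ge k\lambda-D$.

\begin{claim}
$\lambda\le2$.
\end{claim}

\begin{proof}
Suppose that $\lambda\ge3$, and let $\nu=k+\lambda$. Lemma~\ref{piece} gives $4\nu\ge n+3+\lambda\ge4D+9$, so $\nu\ge D+3$. Lemma~\ref{recolor}(b), applied to a red edge of $Q$, gives $2(\nu-1)\ge\sigma$. Therefore
\[
(k+1)\lambda\ge3(\nu-2)\ge(\sigma-2)+(D+1)=n-D-2\ge\ell.
\]
If $k\ge3$, then $(k-1)\lambda\ge2(\nu-3)\ge2D$. So $\delta(H)\ge|V(H)|/2$, and $H$ has a long cycle, a contradiction.

Thus $k=2$ and $\lambda\ge D+1$. Lemma~\ref{piece} gives $3\lambda\ge n-5$, so $\lambda\ge t-1$ and $\ell\le2\lambda+4$. We have $\delta(H)\ge\lambda+1$, and two vertices in the same part have at least $2\lambda-2D\ge2$ common neighbors. After any vertex is deleted, each of the three parts therefore lies in one component and is joined to another part. Hence $H$ is $2$-connected. Since $H$ has no long cycle, Theorem~\ref{bmsv} gives
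\begin{equation}\label{alpha}
\alpha(H)\ge5\lambda-D-\ell+1\ge3\lambda-D-3\ge2\lambda-2\ge2D.
\end{equation}

As $2\lambda-2>\lambda$, a maximum independent set $I$ meets at least two parts. It has at most $D$ vertices outside any part that it meets. Hence $|I|=2D$, and $I$ consists of two $D$-sets $I_1,I_2$ in different parts. Equality in~\eqref{alpha} gives $\lambda=D+1$ and $2\lambda+4=\ell\le3\lambda$. So $D\ge3$ and $|I|\ge\lambda+2$.

Each of $I_1,I_2$ is completely joined to the third part, and to the one remaining vertex in the part containing the other. We can thus arrange the $\lambda+2$ vertices of $H-I$ on a cycle, alternating with vertices of $I$. This cycle is long, a contradiction.
\end{proof}

We now verify (ii). By (i), a one-vertex component has at most $|C|/2$ red neighbors. For a two-vertex component $Q$, suppose that $2k+2\ge\ell$. Then $k+1\ge t\ge D+2$, so $\delta(H)\ge2k-D\ge k+1$, and $H$ has a long Hamiltonian cycle. Therefore $k+1\le(\ell-1)/2$, as required.

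Finally, suppose that (iii) fails. Then $|C|=\ell-1$ and $Q=\{x,y\}$. Every gap is nonempty. If $a_i$ is joined in red to both $x$ and $y$, then the $i$th gap has at least two vertices, since otherwise replacing it by $Q$ gives a long cycle. Hence
\[
\ell-1\ge\tfrac32\bigl(d_R(x,C)+d_R(y,C)\bigr)\ge\tfrac32(\sigma-2)\ge n-D-3\ge\ell-1.
\]
Equality shows that $n=4D+3$, $t=D+2$ and $k=D$. It also shows that each $a_i$ is joined to both $x$ and $y$, and that each gap has exactly two vertices. Since $n\ge3t$, we have $D\ge3$.

No red edge joins different gaps, and no two gap vertices have a common red neighbor in $O$. For two first vertices, two last vertices, or two vertices of one gap, this follows from (i). A connection between $a_i^+$ and $a_j^{++}$ with $i\ne j$ would give the long cycle $a_i\,x\,y\,a_j\cdots a_i^+\cdots a_j^{++}\cdots a_i$.

Let $Z=V\setminus N(Q)$, so $|Z|=3D+3\ge\ell$. Apply Theorem~\ref{posa} to $B[Z]$. For some $m<|Z|/2$, it gives $m$ vertices whose red degree in $Z$ is at least $\rho=2D+2-m>2$. Vertices of $O$ have red degree at most $2$ in $Z$, so these $m$ vertices lie in gaps. They have disjoint red neighborhoods in $O\setminus Q$, each of size at least $\rho-1$. Thus
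\[
D+1=|O\setminus Q|\ge m(\rho-1)\ge m+\rho-2=2D,
\]
a contradiction. This completes the proof of Lemma~\ref{small}.

\section{Proof of Lemma~\ref{clique}}\label{sec-clique}

We return to the notation $C,O,Q,c,\omega,\omega_0,s$ of Section~\ref{sec-main}. Suppose that $A$ is a red clique on $t+1$ vertices, each of blue degree at most $s$. Since $2s<\delta$, the set $A$ is disjoint from $O$, so it lies on $C$. Our aim is to find at least $\ell$ vertices spanning so few red edges that their blue graph is Hamiltonian.

In this section, {\em linked} means linked in $R[C]$. Write $o(v)=d_R(v,O)$ and $o(U)=\sum_{v\in U}o(v)$. By Lemma~\ref{small}(i), the vertices of a linked set have disjoint red neighborhoods in $O$. Put $\beta=\omega_0-1-D$. Since $\omega_0\ge t+1$ and $3(t+1)\ge n+1\ge4D+4$,
\begin{equation}\label{beta}
\beta\ge2,\qquad 3\beta>D.
\end{equation}

\begin{claim}\label{capacity}
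If $U$ is linked and $\emptyset\ne S\subseteq U\cap A$, then
\[
o(U\setminus S)\le\omega_0-1-(|S|-1)\beta=D-(|S|-2)\beta.
\]
In particular, $|U\cap A|\le4$.
\end{claim}

\begin{proof}
Let $k=|N(Q)|$. Call $v\in C$ {\em exceptional} if $v\in N(Q)$ or $d_R(v,C)>c-k$. Contracting $Q$ in $R[C\cup Q]$ gives a non-Hamiltonian graph of order $c+1$. By Theorem~\ref{closure}, it stays non-Hamiltonian when the new vertex is joined to all exceptional vertices. So $U$ has at most one exceptional vertex.

A non-exceptional $y\in A$ has no red neighbor in $Q$, and $o(y)\ge\delta-s-(c-k)=\beta$. If $U\setminus S$ has no exceptional vertex, then $o(U\setminus S)+(|S|-1)\beta\le\omega-|Q|=\omega_0-1$. Otherwise $o(U\setminus S)+|S|\beta\le\omega$, which suffices because $\beta\ge|Q|$. The last assertion follows from~\eqref{beta}.
\end{proof}

\begin{claim}\label{pair}
If $\{u,v\}\subseteq A$ is linked, then $u$ or $v$ has blue degree at least $2$.
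\end{claim}

\begin{proof}
Suppose not, and let $\zeta=\omega-o(u)-o(v)\ge0$. Among the $\ell-1$ vertices outside $A$, at least $\ell-1-2(D+1)+\zeta$ are common red neighbors of $u$ and $v$, and these all lie on $C$. Apply Lemma~\ref{rotate}(a) to them together with $A-v$. This gives a linked set $U\ni u$ of size at least $t+\ell-2D-2+\zeta$. Since $|C\setminus A|=\ell-1-\omega$,
\[
|U\cap A|\ge t+\omega-2D-1+\zeta\ge4.
\]
By Claim~\ref{capacity}, equality holds. So $\zeta=0$, $\omega=\omega_0=D+3$ and $\beta=2$. Claim~\ref{capacity} with $S=(U\cap A)-u$ gives $o(u)\le D-2$, and likewise $o(v)\le D-2$. Thus $D+3\le2D-4$, whereas $D\le5$ by~\eqref{beta}.
\end{proof}

Without changing its vertex set, choose $C$ to maximize the number $p$ of its edges inside $A$, and orient it. The components of $C-A$ are called {\em segments}. There are $|A|-p$ of them, so
\begin{equation}\label{p}
p\ge|A|-|C\setminus A|=t+2+\omega-\ell\ge1.
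\end{equation}
The first inequality is an equality exactly when all segments are single vertices. The last is an equality exactly when $\omega=t+1$ and $\ell=2t+2$. We call this the {\em tight case}.

Deleting the edges inside $A$ splits $C$ into $p$ oriented paths with ends in $A$, possibly trivial. Let $T=A\cap A^-$ be the set of their last vertices, and let $J=A^-\setminus A$ be the set of last vertices of the segments. Since $A$ is a red clique, $A^-=T\cup J$ is linked. The set $J$ spans no red edge $w_1w_2$, since exchanging $w_1w_1^+,w_2w_2^+$ for $w_1w_2,w_1^+w_2^+$ would increase $p$. Let $Y$ be the set of vertices of $J$ with at least two red neighbors in $T$.

\begin{claim}\label{linked}
The set $(A\cup Y)^+$ is linked.
\end{claim}

\begin{proof}
Take distinct $x_1,x_2\in A\cup Y$. Delete from $C$ the edges $vv^+$ with $v\in T\cup\{x_1,x_2\}$. Two different resulting paths begin at $x_1^+$ and $x_2^+$, and we forbid the pair formed by their last vertices. Join each $x_i$ that belongs to $Y$ to a red neighbor in $T$, using distinct neighbors and avoiding the forbidden pair. This is possible because each has two choices and only one pair is forbidden.

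We now have disjoint red paths covering $C$. The vertices $x_1^+$ and $x_2^+$ are ends of different paths, and all other ends lie in $A$; here a trivial path counts as having two ends. Edges inside $A$ join these paths into a Hamiltonian path of $R[C]$ from $x_1^+$ to $x_2^+$.
\end{proof}

Let $h=p+|Y|$. The set in Claim~\ref{linked} contains the $h$ vertices of $T^+\cup Y^+\subseteq A$. Applying Claim~\ref{capacity} to this set and to $A^-$ gives
\begin{equation}\label{h}
h\le4,\qquad D\ge2(h-2),\qquad o(J)\le\omega-2p+1.
\end{equation}

In the tight case with $p\ge2$, we need one further vertex. One of the $p$ paths contains a segment with at least two vertices. Take the last such segment on that path, and let $f$ and $f'$ be its first and last vertices.

The vertex $f$ has no red neighbor $w\in J-f'$. Indeed, if $w$ forms a segment by itself, then exchanging $f^-f,w^-w$ for $fw,f^-w^-$ increases $p$. Otherwise $w$ does not come after $f$ on the same path. Then deleting $f^-f,ww^+$ from the $p$ paths and adding $fw$ gives $p+1$ paths with ends in $A$, which again contradicts the choice of $C$. Moreover, $f\in A^+\setminus A$, so Claims~\ref{capacity} and~\ref{linked} give
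\begin{equation}\label{f}
o(f)\le D-2(h-2).
\end{equation}

Put $L=O\cup J$, so $|L|=\omega+t+1-p$. Define a set $Z$ as follows.
\begin{itemize}
\item If $p=1$, orient $C$ so that the vertex of $T$ has blue degree at least that of its successor. By Claim~\ref{pair}, this degree is at least $2$. Let $Z=L\cup T$.
\item If $p=2$, write $T=\{y_0,y_1\}$ with $d_B(y_1)\ge2$, using Claim~\ref{pair}. If $p\ge3$, let $y_0\in T$ have the fewest blue neighbors in $L$. In both cases, let $Z=L\cup(T-y_0)$, with $f$ added in the tight case.
\end{itemize}
In the tight case $|Z|=2t+2=\ell$, and otherwise $|Z|=t+\omega\ge\ell$. If $p\le2$, then counting segments as in~\eqref{p} shows that $V\setminus A\subseteq Z$. So in that case $Z$ contains all blue neighbors of the vertices of $A$.

The graph $B[Z]$ is not Hamiltonian. By Theorem~\ref{posa}, for some $m$ with $1\le m<|Z|/2$ there is an $m$-set $F\subseteq Z$ whose vertices have blue degree at most $m$ in $Z$. Their red degree in $Z$ is at least
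\[
\rho=|Z|-1-D-m\ge\lceil(|Z|-1)/2\rceil-D.
\]
As $|Z|\ge2t+1$, we have $\rho\ge2$, and $\rho\ge3$ if $|Z|\ge2t+2$.

A vertex of $O$ has at most one red neighbor in $T\cup J$. It can have one more in $Z$, namely $f$ or a vertex of $O$. By Lemma~\ref{small}(iii), these two possibilities exclude each other, and each implies $|Z|\ge2t+2$. Therefore $F\cap O=\emptyset$.

When $f$ is defined, it has at most $o(f)+p$ red neighbors in $Z$. By~\eqref{f}, its blue degree in $Z$ is at least
\begin{equation}\label{fblue}
2t+1-D-o(f)-p\ge p+1+2|Y|.
\end{equation}

\medskip\noindent\textbf{Case 1:} $F\cap J=\emptyset$.

Here $m\le|Z\setminus L|\le p$, so~\eqref{fblue} shows that $F\subseteq T$. If $p\le2$, then $m=1$. But the only vertex of $T\cap Z$ has two blue neighbors in $Z$, a contradiction.

Let $p\ge3$, and note that $m\le p-1\le3$. Put $\Lambda=|L\setminus Y|\ge2D+6-h$. Each vertex of $F\cup\{y_0\}$ has at least $\Lambda-D-m$ red neighbors in $L\setminus Y$, and these neighborhoods are disjoint. Thus $(m+1)(\Lambda-D-m)\le\Lambda$, which gives
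\[
m(D+5-h-m)\le D.
\]
For $m=2$ this says $D\le2h-6$. For $m=3$ we have $h=4$, and it says $D\le3$. Both contradict~\eqref{h}.

For $m=1$ we get $h=4$ and equality throughout. So the red neighborhoods of the two vertices of $F\cup\{y_0\}$ cover $O$. This contradicts Claim~\ref{capacity}, applied with $U=T$ and with $S$ consisting of a third vertex of $T$.

\medskip\noindent\textbf{Case 2:} $j:=|F\cap J|\ge1$.

By~\eqref{h}, a vertex of $J$ has at most one red neighbor in $T\cap Z$, with one possible exception: if $p=3$ and $Y\ne\emptyset$, the unique vertex of $Y$ may have two. Let $\kappa_1=1$ if $p=3$ and $Y\ne\emptyset$, and let $\kappa_1=0$ otherwise. Let $\kappa_2=1$ if $f$ is defined and $f'\in F$, and let $\kappa_2=0$ otherwise. Then $\kappa_1+\kappa_2\le p-1$.

We have $m\le j+|Z\setminus L|$. Counting the red edges from $F\cap J$ to $Z$ and using~\eqref{h}, we get
\[
\omega-p\le|L|-D-3\le j+\rho-2\le j(\rho-1)\le o(F\cap J)+\kappa_1+\kappa_2\le\omega-p.
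\]
So equality holds throughout. In particular $\kappa_1+\kappa_2=p-1$, which means that $p=1$ or $\kappa_2=1$. Either way we are in the tight case, so $\rho\ge3$, and hence $j=1$. Write $F\cap J=\{w\}$. The equalities also show that
\[
F=\{w\}\cup(Z\setminus L),\qquad m=p+1,\qquad o(w)=\omega-2p+1,
\]
and that $w$ has a red neighbor in $T\cap Z$.

Suppose that $p=1$, and let $T=\{y\}$. All segments are single vertices, so $w\in A^-\cap A^+$, and $\{w,y,y^+\}$ is linked. Since $o(w)=\omega-1$, one of $y,y^+$ has no red neighbor in $O$. Its blue degree is at least $\omega-D\ge3$. By the choice of orientation, $y$ has at least three blue neighbors in $Z$. This contradicts $y\in F$ and $m=2$.

Finally, suppose that $p\ge2$. Then $f\in F$, so~\eqref{fblue} gives $Y=\emptyset$. Consequently $p=2$ and $w=f'$. The edge $f'y_1$ is red, and since $Y=\emptyset$, the pair $f'y_0$ is not. Claim~\ref{capacity} with $U=A^-$ and $S=\{y_1\}$ gives $o(y_0)\le\omega-1-o(f')=2$. So $y_0$ has at least $\omega-1-D\ge2$ blue neighbors in $O\cup\{f'\}$.

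We could therefore have defined $Z$ with $y_0$ and $y_1$ interchanged and with the same vertex $f$. The argument above would then show that $f'y_0$ is red. This contradiction completes the proof of Lemma~\ref{clique}.

\end{document}
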